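\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}

\title{Self-similar blow-up for a diffusion-attraction problem\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study radial solutions of the parabolic-elliptic system of gravitational
collapse and chemotaxis in a ball of dimension $d>2$. Guerra and Peletier proved
that blow-up is asymptotically self-similar for a class of initial data that
contains the uniform density. We give a short proof of their theorem, based on one
gradient estimate and on comparison with one explicit solution. It uses no
Lyapunov functional, no compactness argument, and no analysis of the profile
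equation. It also identifies the profile, gives a rate of convergence, and removes
the hypothesis of monotonicity in time. The same estimate leads to a short proof
of their second theorem, again with the profile identified.
\end{abstract}

\section{Introduction}

Let $\Omega$ be the unit ball of $\R^d$, $d>2$, with volume $\chi_d$ and outer
normal $\nu$. We are concerned with radial solutions of
\begin{align}
 n_t&=\operatorname{div}(\Theta\nabla n+n\nabla\phi), & \Delta\phi&=n
   &&\text{in }\Omega,\ t>0,\label{sys1}\\
 0&=(\Theta\nabla n+n\nabla\phi)\cdot\nu, & \phi&=0
   &&\text{on }\partial\Omega,\ t>0,\label{sys2}
\end{align}
that start from a density $n_0\ge0$ of unit mass. The system describes Brownian
particles at temperature $\Theta>0$ moving in their own gravitational potential
$\phi$. It is also a reduced Keller--Segel model for bacteria that follow a
chemical of their own making. Mass is conserved, but the density may become
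unbounded at a finite time $T^*$.

Herrero et al.~\cite{hmv1,hmv2} and Brenner et al.~\cite{bcksv} described two
principal ways in which this happens.
\begin{enumerate}
\item[(a)] A thin shell of positive mass collapses onto the origin. Such solutions
were constructed rigorously in~\cite{cgmn}.
\item[(b)] Diffusion and attraction stay in balance, and
$(T^*-t)\,n\bigl(\eta\sqrt{\Theta(T^*-t)},t\bigr)$ tends to a profile
$\Psi(\eta)$. For $d<10$ there are infinitely many profiles. The one seen in the
simulations of~\cite{bcksv} is
\[
 \Psi_1(\eta)=\frac{4(d-2)(2d+\eta^2)}{(2(d-2)+\eta^2)^2}.
\]
\end{enumerate}

Guerra and Peletier~\cite{gp} found a class of initial data for which (b) holds
with some profile $\Psi$. Their proof rests on an implicitly defined Lyapunov
functional. Giga et al.~\cite{gms} later treated radial solutions in $\R^d$ with
single-point blow-up at the self-similar rate, using intersection comparison and
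analyticity estimates. Naito and Senba~\cite{ns} gave further criteria for that
rate. The simplest proof of convergence known to us is due to Chabi and
Souplet~\cite{cs}, who cover the ball as well and replace analyticity by another
zero number argument. The results of \cite{gms,cs} apply to more general data than
ours, but, like those of~\cite{gp}, they do not determine $\Psi$. Convergence to
$\Psi_1$ for data close to it has been proved by spectral methods for $d=3$; see
\cite{gs,cz}.

Here we prove the theorems of \cite{gp} by estimating directly the distance to the
explicit solution. This shortens the argument and shows that $\Psi=\Psi_1$. For
example, (b) holds with $\Psi=\Psi_1$ whenever $n_0\equiv1/\chi_d$ and
$\Theta\le1/(4d\chi_d)$.

Section~\ref{sec:results} states the results for a scalar form of the problem and
compares the proof with earlier ones. The gradient estimate is in
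Section~\ref{sec:prel}, and the comparison with the explicit solution is in
Section~\ref{sec:comp}. The theorems are deduced in Section~\ref{sec:proofs}.

\section{Precise statements of main results}\label{sec:results}

As in \cite{bcksv,gp} we work with the average density
$b(r,t)=d\chi_d\,r^{-d}\int_0^r n(\rho,t)\rho^{d-1}\,d\rho$ and measure time in
units of $\chi_d$. Then \eqref{sys1}--\eqref{sys2} becomes
\begin{equation}\label{prob}
\begin{gathered}
 b_t=\chi_d\Theta\Bigl(b_{rr}+\frac{d+1}{r}b_r\Bigr)+\frac1d\,rbb_r+b^2
   \qquad\text{for } 0<r<1,\ 0<t<T,\\
 b_r(0,t)=0,\qquad b(1,t)=1,\qquad b(r,0)=b_0(r).
\end{gathered}
\end{equation}
Here $T$ is the maximal existence time, so that $\sup b(\cdot,t)\to\infty$ as
$t\to T$ if $T<\infty$. We assume throughout that
\begin{equation}\label{data}
 b_0\in C^2([0,1]),\qquad b_0'(0)=0,\qquad b_0(1)=1,\qquad b_0'\le0.
\end{equation}
If $T<\infty$, the rescaled solution is
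\[
 B(\eta,t)=(T-t)\,b\bigl(\eta\sqrt{\chi_d\Theta(T-t)},t\bigr).
\]
Self-similar profiles are the solutions of
\begin{equation}\label{ode}
 \varphi''+\Bigl(\frac{d+1}{\eta}-\frac\eta2+\frac{\eta\varphi}{d}\Bigr)\varphi'
 +\varphi^2-\varphi=0,\qquad \varphi(0)\ge1,\quad\varphi'(0)=0,
\end{equation}
and $\mathcal S_1$ denotes the set of those that meet the singular solution
$2d/\eta^2$ exactly once. The profile corresponding to $\Psi_1$ is
\[
 \varphi_1(\eta)=\frac{4d}{2(d-2)+\eta^2},\qquad\text{with}\quad
 M_1:=\varphi_1(0)=\frac{2d}{d-2}.
\]
It equals $2d/\eta^2$ only at $\eta^2=2(d-2)$, so $\varphi_1\in\mathcal S_1$.

\begin{theorem}\label{main}
Let $d>2$, let $b_0$ satisfy \eqref{data}, and let
$\Theta\le\Theta_1:=1/(4d\chi_d)$. Then $T<\infty$. Suppose that
\begin{equation}\label{once}
 b_0(r)=T^{-1}\varphi_1\bigl(r/\sqrt{\chi_d\Theta T}\bigr)
 \quad\text{for exactly one }r\in[0,1].
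\end{equation}
Then
\begin{equation}\label{M1}
 b(0,t)<M_1(T-t)^{-1}\quad\text{for }0\le t<T,
\end{equation}
and in particular $T<M_1/b_0(0)$. Moreover, for every $C>0$,
\begin{equation}\label{rate}
 \sup_{0\le\eta\le C}|B(\eta,t)-\varphi_1(\eta)|
 =O\bigl((T-t)^{(d-2)/(8d^2)}\bigr)\quad\text{as }t\to T.
\end{equation}
\end{theorem}

This contains the main result of Guerra and Peletier \cite[Theorem~2.1]{gp}. They
obtain convergence, without a rate, to some element of $\mathcal S_1$, under the
additional hypothesis
\begin{equation}\label{sub}
 \chi_d\Theta\Bigl(b_0''+\frac{d+1}{r}b_0'\Bigr)+\frac1d\,rb_0b_0'+b_0^2\ge0
 \quad\text{in }(0,1).
\end{equation}

\begin{corollary}\label{cor}
If $d>2$, $b_0\equiv1$, and $\Theta\le\Theta_1$, then $T<M_1$, and \eqref{M1} and
\eqref{rate} hold.
\end{corollary}

Their second result \cite[Theorem~2.3]{gp} assumes a bound on the blow-up rate in
place of \eqref{once}, and allows any $\Theta>0$. The limit is $\varphi_1$ in this
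case too.

\begin{theorem}\label{second}
Let $d>2$ and let $b_0$ satisfy \eqref{data} and \eqref{sub}. Suppose that
$T<\infty$ and that, for some $M>0$,
\begin{equation}\label{typeI}
 b(0,t)\le M(T-t)^{-1}\quad\text{for }0<t<T.
\end{equation}
Then $B(\cdot,t)\to\varphi_1$ as $t\to T$, uniformly on bounded sets.
\end{theorem}

The earlier proofs of convergence \cite{gp,gms,cs} share a plan. They extract
limits of $B$ by compactness and show that these limits are stationary. They
exclude oscillation by counting intersections with general solutions of
\eqref{ode}, whose behaviour at infinity must therefore be known. In \cite{gp} a
further comparison, with the singular solution, places the limit in
$\mathcal S_1$. None of these steps occurs in our proof of Theorem~\ref{main}.

We use instead the fact that $1/\varphi_1$ is a quadratic polynomial. Let $w$ be
the difference between $1/b$ and the reciprocal of the explicit solution. The
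Sturm argument that gives \eqref{M1} also shows that $w$ is eventually largest at
the origin (Lemma~\ref{lem:top}). The maximum principle shows that $w$ is almost
nondecreasing in $r$ (Lemma~\ref{lem:grad}). Two integrations then give
\eqref{rate}.

Lemma~\ref{lem:grad} sharpens the estimate $b_r+\varepsilon rb^2\le0$, which
Souplet and Winkler~\cite{sw} proved for small $\varepsilon>0$ by adapting the
method of Friedman and McLeod~\cite{fm}. Equation \eqref{Lq} below is a form of
their computation, and the idea of controlling its coefficient by integrating from
the origin is theirs. What we add is a barrier that raises $\varepsilon$, near the
singularity, to the exact value it has for the explicit solution. The proof of
\eqref{M1} follows \cite{gp} and \cite[Chapter~IV]{sgkm}.

\section{Preliminaries}\label{sec:prel}

\subsection{The equation for the reciprocal}

From now on we write $r$ for $r/\sqrt{\chi_d\Theta}$ and put
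$R=(\chi_d\Theta)^{-1/2}$. Thus $\eta=r/\sqrt{T-t}$, and $\Theta\le\Theta_1$ means
$R^2\ge4d$. With $\Delta_N=\partial_r^2+\frac{N-1}{r}\partial_r$, problem
\eqref{prob} reads
\begin{equation}\label{beq}
 b_t=\Delta_{d+2}b+\Bigl(b+\frac rd\,b_r\Bigr)b\quad\text{for }r<R,
 \qquad b(R,t)=1.
\end{equation}
An equation involving $\Delta_N$ is always read as one for radial functions in
$\R^N$, so that $r=0$ is an interior point. By standard parabolic theory $b$ is
smooth up to the boundary for $t>0$. Down to $t=0$, the functions $b$ and $b_r$
are continuous, and $b_t$ and $b_{rr}$ remain bounded. The constant $1$ is a
subsolution, so $b\ge1$.

Set
\[
 v=\frac1b\in(0,1],\qquad q=\frac{2d\,v_r}{r},\qquad
 \kappa=\frac1{M_1}=\frac{d-2}{2d}.
\]
For $t>0$ both $v$ and $q$ are smooth even functions of $r$. The explicit solution
$(T-t)^{-1}\varphi_1(\eta)$ corresponds to $v=\kappa(T-t)+r^2/(4d)$ and
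$q\equiv1$. Multiplication of \eqref{beq} by $-v^2$ gives
\begin{equation}\label{veq}
 v_t=\Delta_{d+2}v-1-\frac{2v_r}{v}\Bigl(v_r-\frac r{2d}\Bigr),
\end{equation}
or, in terms of $q$,
\begin{equation}\label{vq}
 2d\,v_t=rq_r+(d+2)q-2d+\frac{r^2}{dv}\,q(1-q).
\end{equation}
Define the linear operators
\[
 \cL_N=\partial_t-\Delta_N-\frac{r(1-2q)}{dv}\,\partial_r,\qquad \cL=\cL_{d+4}.
\]
Applying $r^{-1}\partial_r$ to \eqref{vq}, we obtain an equation of Fisher--KPP
type,
\begin{equation}\label{Lq}
 \cL q=c\,q(1-q),\qquad c=\frac{2v-rv_r}{dv^2}.
\end{equation}
Since $\Delta_{d+4}v=\Delta_{d+2}v+q/d$ and $r(1-2q)/d=r/d-4v_r$, equation
\eqref{veq} can also be written as
\begin{equation}\label{Lv}
 \cL v=-1-\frac qd+\frac{2v_r^2}{v}.
\end{equation}

\subsection{Estimates}

\begin{lemma}\label{lem:basic}
Let $q_*=2d/(d+2+R^2/d)$. For $0<t<T$:
\begin{enumerate}
\item[\rm(i)] if $q_r(R,t)\le0$, then $q(R,t)\ge q_*$;
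\item[\rm(ii)] $q(\cdot,t)>0$ on $[0,R]$;
\item[\rm(iii)] if $T<\infty$, then $v(0,t)\le T-t$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $r=R$ we have $v=1$ and $v_t=0$, so (i) follows from \eqref{vq} and
$q(1-q)\le q$.

The function $f=b_r$ solves
\[
 f_t=f_{rr}+\Bigl(\frac{d+1}r+\frac{rb}d\Bigr)f_r
 +\Bigl(2b+\frac{b+rb_r}d-\frac{d+1}{r^2}\Bigr)f\quad\text{for }0<r<R,
\]
and the last coefficient is bounded above for $t\le T'<T$. We have $f\le0$ at
$t=0$, at $r=0$, and (as $b\ge1$) at $r=R$. Hence $f\le0$, that is, $q\ge0$. If
$q(R,t)=0$, then $q_r(R,t)\le0$, contrary to (i). So $q(R,t)>0$, and the strong
maximum principle for \eqref{Lq} gives (ii).

If $T<\infty$, then $v(0,t)=\min v(\cdot,t)\to0$ as $t\to T$. By \eqref{vq},
$v_t(0,t)\ge-1$, and integration over $(t,T)$ gives (iii).
\end{proof}

The next lemma is the main step. It says that near the singularity $q$ cannot stay
below $1$, the stable state of \eqref{Lq}.

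\begin{lemma}\label{lem:grad}
Assume $T<\infty$ and \eqref{typeI}, and let $\gamma=1/(4dM)$. There is $A>0$ such
that
\begin{equation}\label{grad}
 \frac1q-1<A\Bigl(\frac{v^2}{T-t}\Bigr)^{\gamma}
 \quad\text{on }[0,R]\times[T/2,T).
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:basic}(iii) forces $M\ge1$, so $2\gamma<1$. Denote the left side of
\eqref{grad} by $p$ and the right side by $h$. Choose $A$ so large that $p<h$ at
$t=T/2$ and $AT^{-\gamma}>1/q_*$.

Suppose that \eqref{grad} fails for the first time at $t_1>T/2$, at a point
$r_1\in[0,R]$. There $p=h>0$, so $q<1$. Since $p(\cdot,t_1)\le h(\cdot,t_1)$ and
$h$ is increasing in $r$,
\begin{equation}\label{runmin}
 q(r,t_1)\ge q(r_1,t_1)\quad\text{for }0\le r\le r_1.
\end{equation}
If $r_1=R$, then $q_r(R,t_1)\le0$, and Lemma~\ref{lem:basic}(i) gives
$p<1/q_*<h$ at that point. Hence $r_1<R$, and therefore
\begin{equation}\label{touch}
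 \cL(p-h)\ge0\quad\text{at }(r_1,t_1).
\end{equation}

The remaining inequalities are evaluated at $(r_1,t_1)$. Integrating
$v_r=rq/(2d)$ over $(0,r_1)$ and using \eqref{runmin}, we get
$v\ge v(0,t_1)+\frac12r_1v_r$. With \eqref{typeI} this yields
\[
 c\ge\frac{2v(0,t_1)}{dv^2}\ge\frac{8\gamma(T-t_1)}{v^2}.
\]
By \eqref{Lq} and $p=h$,
\[
 \cL p=-cp-\frac{2q_r^2}{q^3}\le-\frac{8\gamma(T-t_1)}{v^2}\,h.
\]
By \eqref{Lv} and $q<1$ we have $\cL v\ge-2$, so that
\[
 \cL h=\Bigl(\frac{\gamma}{T-t_1}+2\gamma\frac{\cL v}{v}
   +2\gamma(1-2\gamma)\frac{v_r^2}{v^2}\Bigr)h
 \ge\Bigl(\frac{\gamma}{T-t_1}-\frac{4\gamma}{v}\Bigr)h.
\]
Writing $B=(T-t_1)/v$, we conclude that
\[
 \cL(p-h)\le-\frac{\gamma h}{T-t_1}\,\bigl(8B^2-4B+1\bigr)<0,
\]
which contradicts \eqref{touch}.
\end{proof}

\section{Comparison results}\label{sec:comp}

In this section $R^2\ge4d$. For a finite $S\in(0,T]$ and $0\le t<S$, let
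\[
 w=v-\kappa(S-t)-\frac{r^2}{4d}.
\]
By \eqref{veq} and $\kappa+(d+2)/(2d)=1$,
\begin{equation}\label{weq}
 w_t=\Delta_{d+2}w+\frac{2b_r}{b}\,w_r,\qquad w(R,t)\le-\kappa(S-t)<0.
\end{equation}
This equation has no term of order zero, so constants may be added to $w$.

\begin{lemma}\label{lem:pos}
For each $t\in[0,S)$ the function $w(\cdot,t)$ takes a positive value. Moreover,
$T<M_1$.
\end{lemma}

\begin{proof}
Suppose that $w(\cdot,t_1)\le0$, and fix $t_2\in(t_1,S)$. By the strong maximum
principle, $w(\cdot,t_2)\le-\delta$ for some $\delta>0$. The maximum principle on
$[t_2,t]$ then gives $w(0,t)\le\max\{-\delta,-\kappa(S-t)\}$. For $t$ close to $S$
this says that $v(0,t)\le0$, which is false.

If $T\ge M_1$, the choice $S=M_1$ gives $w(\cdot,0)\le v(\cdot,0)-1\le0$, which we
have just excluded.
\end{proof}

From now on $S=T$. We need Sturm's theorem for linear equations, in the following
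radial form; see \cite{cp} or \cite[Theorem~52.28]{qs}.

\medskip\noindent
\textbf{Sturm's theorem.} \emph{Let $\psi$ be continuous on
$[0,R]\times[t_1,t_2]$ and solve $\psi_t=\Delta_N\psi+a\psi$, with $a$, $\psi_t$,
and $\psi_{rr}$ bounded. Assume that $\psi(R,t)\ne0$ for all $t$. Then the number
$Z(t)$ of sign changes of $\psi(\cdot,t)$ is nonincreasing, and finite for
$t>t_1$. If $\psi=\psi_r=0$ at a point $(r_0,t_0)$ with $0\le r_0\le R$, then
$Z(t)>Z(t')$ whenever $t_1<t<t_0<t'<t_2$.}

\medskip
For a constant $\mu\ge0$, equations \eqref{beq} and \eqref{weq} show that
$\psi=b\,(w-\mu)$ solves
\[
 \psi_t=\Delta_{d+2}\psi+\Bigl(b+\frac rd\,b_r\Bigr)\psi,\qquad\psi(R,t)<0.
\]
Since $b>0$, the conclusions of Sturm's theorem hold for $w-\mu$ on compact
subintervals of $[0,T)$.

\begin{lemma}\label{lem:top}
Assume \eqref{once}. Then $w(0,t)>0$ for $0\le t<T$. For all $t$ close to $T$,
\begin{equation}\label{top}
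 w(r,t)\le w(0,t)\quad\text{for }0\le r\le R.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{once}, $w(\cdot,0)$ has exactly one zero. By Lemma~\ref{lem:pos} and
$w(R,t)<0$, each $w(\cdot,t)$ changes sign. Hence $w(0,0)>0$, and $Z(t)=1$ for all
$t\in[0,T)$. As $Z$ never drops, all zeros of $w(\cdot,t)$ are simple for $t>0$.
Since $w_r(0,t)=0$, the function $w(0,t)$ cannot vanish, and so it stays positive.

The function $w(\cdot,T/2)$ has a single zero, which is simple. Thus there is
$\mu_0>0$ such that $w(\cdot,T/2)-\mu$ changes sign only once for every
$\mu\in(0,\mu_0)$. For these $\mu$ and all $t\ge T/2$, the function
$w(\cdot,t)-\mu$ changes sign at most once.

Let $t\ge T/2$ and $T-t<\mu_0$. Lemma~\ref{lem:basic}(iii) gives
$0<w(0,t)<\mu_0$. If $w(r,t)>w(0,t)$ for some $r$, choose $\mu<\mu_0$ strictly
between these two values. Then $w(\cdot,t)-\mu$ is negative at $0$, positive at
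$r$, and negative at $R$, a contradiction.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{lem:pos} gives $T<\infty$, and the inequality $w(0,t)>0$ of
Lemma~\ref{lem:top} is \eqref{M1}. So Lemma~\ref{lem:grad} applies with $M=M_1$,
that is, with $\gamma=(d-2)/(8d^2)$.

Let $t$ be close to $T$. By \eqref{top} and Lemma~\ref{lem:basic}(iii),
\[
 v(r,t)\le v(0,t)+\frac{r^2}{4d}\le(T-t)(1+\eta^2).
\]
Since $1-q\le1/q-1$, estimate \eqref{grad} gives
\[
 q-1\ge-A(T-t)^\gamma(1+\eta^2)^{2\gamma}.
\]
By \eqref{vq} and the definition of $q$,
\[
 w_t(0,t)=\frac{d+2}{2d}\bigl(q(0,t)-1\bigr),\qquad w_r=\frac r{2d}\,(q-1).
\]
Integrate the first identity over $(t,T)$, noting that $w(0,t)\to0$ as $t\to T$.
Integrate the second over $(0,r)$, noting that $w(0,t)>0$. Together with
\eqref{top}, the results are
\[
 -A(T-t)^{1+\gamma}\eta^2(1+\eta^2)^{2\gamma}\le w(r,t)\le w(0,t)
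 \le A(T-t)^{1+\gamma}.
\]
Finally, $w/(T-t)=1/B-1/\varphi_1$, and both $B$ and $\varphi_1$ lie in $(0,M_1]$.
Hence $|B-\varphi_1|\le M_1^2|w|/(T-t)$, and \eqref{rate} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Lemma~\ref{lem:pos}, $T<M_1$ and $w(r,0)=1-\kappa T-r^2/(4d)$ changes sign on
$[0,R]$. This function is strictly decreasing, so \eqref{once} holds and
Theorem~\ref{main} applies.
\end{proof}

For Theorem~\ref{second} we cannot use Section~\ref{sec:comp}. Its place is taken
by the fact that $-v_t$ is a nonnegative supersolution wherever $q\ge1$.

\begin{proof}[Proof of Theorem~\ref{second}]
By \eqref{sub}, $b_0$ is a subsolution. Thus $b\ge b_0$, and comparison of $b$
with its translates in time gives $b_t\ge0$.

\smallskip\noindent\textbf{1. Blow-up limits.}
The functions $b^\lambda(r,s)=\lambda^2b(\lambda r,T+\lambda^2s)$ solve the
equation in \eqref{beq} and satisfy $0<b^\lambda\le M/|s|$. By interior parabolic
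estimates they are relatively compact in
$C^\infty_{\rm loc}(\R^{d+2}\times(-\infty,0))$ as $\lambda\to0$. The set $\omega$
of their limits is nonempty, compact, and invariant under the scalings
$g\mapsto\lambda^2g(\lambda r,\lambda^2s)$.

Each $g\in\omega$ satisfies $g_s\ge0$ and, by Lemma~\ref{lem:basic}(iii),
$1\le|s|\,g(0,s)\le M$. The strong maximum principle gives $g>0$. We now let $v$,
$q$, and $\cL_N$ refer to $g$, with $s$ as the time. Rescaling leaves the left
side of \eqref{grad} unchanged and puts a factor $\lambda^{2\gamma}$ on the right.
Therefore $q\ge1$ for every $g\in\omega$. Set $y=-v_s\ge0$. Differentiating
\eqref{veq} in time, we find
\begin{equation}\label{yeq}
 \cL_{d+2}\,y=\frac{r^2q(q-1)}{2d^2v^2}\,y\ge0.
\end{equation}
Let $m\ge0$ be the infimum of $y$ over all $g\in\omega$, $r\ge0$, and $s<0$.

\smallskip\noindent\textbf{2. The infimum is attained.}
We use a penalization of Phragm\'en--Lindel\"of type. For $\varepsilon>0$, the
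quantity $y+\varepsilon r^2/|s|$ is invariant under scaling. As $\omega$ is
compact, it attains its infimum over all $(g,r,s)$ at some
$(g_\varepsilon,r_\varepsilon,-1)$. At that point, by \eqref{yeq} and $q\ge1$,
\[
 0\ge\cL_{d+2}\Bigl(y+\frac{\varepsilon r^2}{|s|}\Bigr)
 \ge\varepsilon\bigl(r_\varepsilon^2-2(d+2)\bigr).
\]
So $r_\varepsilon$ is bounded. The penalized infima tend to $m$ as
$\varepsilon\to0$, and therefore $y=m$ at any limit point of
$(g_\varepsilon,r_\varepsilon,-1)$.

\smallskip\noindent\textbf{3. Identification of the limits.}
Suppose that $y=m$ at some $(g,r_0,s_0)$. By \eqref{yeq} and the strong maximum
principle, $y\equiv m$ for $s\le s_0$. Since $v(0,s)\ge|s|/M$ is unbounded as
$s\to-\infty$, we have $m>0$. Then \eqref{yeq} forces $q\equiv1$ for $s\le s_0$,
and \eqref{vq} gives $m=\kappa$. By Step~2 such a point exists, so indeed
$m=\kappa$.

Now take any $g\in\omega$ and any $s_0<0$. By \eqref{vq} and $q\ge1$,
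\[
 y(0,s_0)=1-\frac{d+2}{2d}\,q(0,s_0)\le\kappa=m.
\]
The preceding paragraph thus applies at $(g,0,s_0)$. It follows that
$y\equiv\kappa$ and $q\equiv1$ for all $s<0$. As $v(0,s)\to0$ when $s\to0$, this
means that $v=\kappa|s|+r^2/(4d)$. Hence $\omega$ consists of the explicit
solution alone. Taking $\lambda=\sqrt{T-t}$, we obtain
$B(\cdot,t)=b^\lambda(\cdot,-1)\to\varphi_1$.
\end{proof}

The interior estimates of Step~1 use only \eqref{typeI}, so in both theorems the
derivatives of $B$ in $\eta$ converge as well. Since $\chi_dn=b+rb_r/d$ and
$\Psi_1=\varphi_1+\eta\varphi_1'/d$, the density $n$ blows up as in (b) with
$\Psi=\Psi_1$.

\end{document}
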